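\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\def\E{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\N{\mathcal{N}}
\def\rme{\mathrm{e}}
\def\rmi{\mathrm{i}}
\def\rmd{\,\mathrm{d}}
\def\1{\mathbf{1}}
\def\op{\mathrm{op}}
\def\HS{\mathrm{HS}}
\def\tr{\operatorname{tr}}
\def\cl{\stackrel{\mathcal{L}}{\longrightarrow}}

\title[Sharp moment conditions for wavelet estimators]{Sharp moment conditions for the asymptotic normality of wavelet estimators of the memory parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The log-regression and Whittle wavelet estimators of the memory parameter of a linear process are known to be asymptotically normal when the innovations have four moments. We assume two moments and determine what more is needed. If the short-range spectral density has smoothness $\beta$ at the origin, the central limit theorem holds for all linear filters and all admissible scales if and only if the innovations have a weak moment of order $4-2/(1+\beta)$. We also give an exact criterion for a prescribed sequence of scales, and obtain stable limits when it fails. The obstruction comes from decimation: in the Wold representation, the undecimated estimators need only a finite variance. The proofs rest on a necessary and sufficient condition for the central limit theorem for the scalogram, valid up to the critical value $d=M+1/4$, where $M$ is the number of vanishing moments.
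\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X=\{X_k\}_{k\in\Z}$ be a real time series and write $[\Delta X]_k=X_k-X_{k-1}$.

\begin{definition}[$M(d)$ processes]
Let $d\in\R$, and let $f^*\ge0$ be even, and continuous and positive at $0$. We call $X$ an $M(d)$ process with short-range spectral density $f^*$ if, for each integer $k\geq0$ with $k>d-1/2$, $\Delta^kX$ is weakly stationary with spectral density $|1-\rme^{-\rmi\lambda}|^{2(k-d)}f^*(\lambda)$.
\end{definition}

The bias of an estimator of $d$ is controlled by the usual smoothness condition.

\begin{assumption}\label{A1}
For some $\beta\in(0,2]$, $f^*(\lambda)=f^*(0)+O(|\lambda|^\beta)$ as $\lambda\to0$.
\end{assumption}

Throughout, $X$ is an $M(d)$ process which is linear in the following sense.

\begin{assumption}\label{A2}
For some integer $K\ge0$ and some real $a\in\ell^2(\Z)$, $[\Delta^KX]_k=\sum_ta(k-t)\xi_t$. The $\xi_t$ are independent copies of a variable $\xi$ with $\E\xi=0$ and $\E\xi^2=1$.
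\end{assumption}

The transfer function $a^*(\lambda)=(2\pi)^{-1/2}(1-\rme^{-\rmi\lambda})^{-K}\sum_ta(t)\rme^{-\rmi\lambda t}$ has squared modulus $|1-\rme^{-\rmi\lambda}|^{-2d}f^*(\lambda)$. Some of our statements also involve its phase.

\begin{assumption}\label{A3}
There is a $C^1$ function $\chi$ on $\R\setminus\{0\}$, with $|\chi|=1$ and $\chi(2\lambda)=\chi(\lambda)=\overline{\chi(-\lambda)}$, such that
$$
\int_0^y\big|\lambda^da^*(\lambda)-\sqrt{f^*(0)}\,\chi(\lambda)\big|^2\rmd\lambda=O(y^{1+\beta})\quad\text{as }y\to0 .
$$
Here $\beta\in(0,2]$ is the exponent of Assumption~\ref{A1} whenever both are in force.
\end{assumption}

This is no restriction when the $\xi_t$ are the Wold innovations of $\Delta^KX$, because Assumption~\ref{A3} then follows from Assumption~\ref{A1} (Proposition~\ref{P:wold}).

Our aim is to find the moment conditions under which wavelet estimators of $d$ are asymptotically normal. Following the work of Moulines, Roueff and Taqqu \cite{MRT07,MRT08}, Roueff and Taqqu \cite{RT} proved asymptotic normality of the scalogram and of the log-regression and Whittle estimators when $\E\xi^4<\infty$ and $d\le M$, where $M$ is the number of vanishing moments of the wavelet. Gannaz \cite{Ga} treated multivariate processes under the same two restrictions. Bardet and Bibi \cite{BB} treated an undecimated scalogram, for $d<1/2$ and symmetric innovations with four moments. For a related decimated spectral estimator, it is asked in \cite[Section~3]{RTa} whether $2+\epsilon$ moments would be enough.

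Let $n$ be the sample size and $L$ the lowest scale index used. We prove the following for both estimators.
\begin{enumerate}[(1)]
\item The central limit theorem of \cite{RT} holds for all filters and all admissible sequences $L$ if and only if $\PP(|\xi|>x)=O(x^{-\nu_\beta})$, where
$$
\nu_\beta=4-\frac2{1+\beta}\in\Big(2,\frac{10}3\Big].
$$
\item For a given sequence $L$, it holds if and only if $\E\min(2^{-L}\xi^4,n)\to0$.
\item Without decimation, under Assumptions~\ref{A1}--\ref{A3}, no moment beyond the second is needed.
\end{enumerate}
Statement (2) uses Assumption~\ref{A3} and a lower bound on $d$ which is automatic if $\beta\ge1/2$ or $d\ge-1/4$. Its ``only if'' part also uses a non-degeneracy condition, which for Wold innovations excludes at most finitely many values of $d$. In all three statements the range $d\le M$ is enlarged to $d<M+1/4$. We also remove the additional growth condition imposed in \cite{RT} on the Whittle estimator.

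The scalogram is a quadratic form in the $\xi_t$. Its off-diagonal part is asymptotically normal under two moments, whereas its diagonal part is a weighted mean of the $\xi_t^2$. This splitting is classical for sample autocovariances. There the diagonal produces stable limits, and it cancels in the autocorrelations \cite{AW,DR}. Decimation makes the diagonal weights oscillate with a period that depends on the scale, so that they do not cancel between scales.

Section~\ref{S:def} sets up the quadratic forms, and Section~\ref{S:scal} contains the limit theorems for the scalogram. The two estimators are studied in Sections~\ref{S:reg} and~\ref{S:whi}, and their undecimated versions in Section~\ref{S:und}. The appendix deals with the conditions on the phase.

\section{The empirical scalogram as a quadratic form}\label{S:def}

Write $\hat\psi(x)=\int\psi(t)\rme^{-\rmi xt}\rmd t$. The real functions $\phi$ and $\psi$ satisfy the conditions of \cite{RT}, for some $\alpha>1$ and some integer $M\ge1$:
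\begin{enumerate}[(W-1)]
\item both are integrable and compactly supported, $\hat\phi(0)=1$ and $\|\psi\|_2=1$;
\item $|\hat\psi(x)|\le C(1+|x|)^{-\alpha}$;
\item $\int t^l\psi(t)\rmd t=0$ for $0\le l<M$;
\item $\sum_kk^l\phi(\cdot-k)$ is a polynomial of degree $l$ for $0\le l<M$.
\end{enumerate}
Their supports lie in $(-\mathrm T,0)$ and $(0,\mathrm T)$ respectively, with $\mathrm T$ an integer. We always assume that $K\le M$ and $1/2-\alpha<d<M+1/2$, and we put $\delta=\alpha+d>1/2$. The letters $c$ and $C$ denote positive constants which may change from line to line.

Let $h_{j,l}=2^{-j/2}\int\phi(t+l)\psi(2^{-j}t)\rmd t$ and $H_j(\lambda)=\sum_lh_{j,l}\rme^{-\rmi\lambda l}$. The wavelet coefficients are $W_{j,k}=\sum_lh_{j,2^jk-l}X_l$. The sample $X_1,\dots,X_n$ determines those with $0\le k<n_j=\lfloor2^{-j}(n-\mathrm T+1)-\mathrm T+1\rfloor$. Let $J$ be the largest $j$ with $n_j\ge1$. Then $cn\le2^jn_j\le n$ for $j\le J$. The scalogram and the empirical scalogram are
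$$
\sigma_j^2=\E W_{j,0}^2,\qquad\hat\sigma_j^2=n_j^{-1}\sum_{k=0}^{n_j-1}W_{j,k}^2 .
$$

By \cite[Proposition~3]{MRT07}, for $|\lambda|\le\pi$,
\begin{equation}\label{e:H}
\begin{gathered}
\big|H_j(\lambda)-2^{j/2}\hat\phi(\lambda)\overline{\hat\psi(2^j\lambda)}\big|\le C2^{j(1/2-\alpha)}|\lambda|^M,\\
|H_j(\lambda)|\le C2^{j/2}|2^j\lambda|^M(1+2^j|\lambda|)^{-\alpha-M}.
\end{gathered}
\end{equation}
The function $f^*$ is integrable, and we fix $\varepsilon\in(0,\pi]$ such that it is bounded on $[-\varepsilon,\varepsilon]$. The frequencies $|\lambda|>\varepsilon$ contribute $O(2^{j(1-2\delta)})$ to $2^{-2jd}\sigma_j^2=2^{-2jd}\int_{-\pi}^\pi|H_ja^*|^2$. Dominated convergence on the other frequencies gives
$$
\sigma_j^2\sim f^*(0)\mathrm K(d)2^{2jd},\qquad\mathrm K(d)=\int|x|^{-2d}|\hat\psi(x)|^2\rmd x .
$$
We only consider $j$ so large that $\sigma_j>0$. Since $K\le M$,
$$
W_{j,k}=\sigma_j\sum_tb_j(2^jk-t)\xi_t,\qquad\sum_tb_j(t)^2=1,
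$$
where $b_j^*(\lambda):=(2\pi)^{-1/2}\sum_tb_j(t)\rme^{-\rmi\lambda t}=H_j(\lambda)a^*(\lambda)/\sigma_j$. Put $v_j(x)=2^{-j/2}b_j^*(2^{-j}x)\1(|x|\le2^j\pi)$. Then $\|v_j\|_2=1$, and \eqref{e:H} gives
\begin{gather}
|v_j(x)|^2\le C|x|^{2(M-d)}(1+|x|)^{-2\alpha-2M}f^*(2^{-j}x),\qquad|x|\le2^j\pi,\label{e:v}\\
\int_{|x|>y}|v_j(x)|^2\rmd x\le Cy^{1-2\delta},\qquad y\ge1.\label{e:vtail}
\end{gather}

For a real symmetric trace class matrix $B$ indexed by $\Z$, and for a real $p\in\ell^1(\Z)$, let
$$
Q(B)=\sum_{s\ne t}B(s,t)\xi_s\xi_t,\qquad D(p)=\sum_tp(t)(\xi_t^2-1).
$$
These series converge in $L^2$ and $L^1$ respectively, and $\E Q(B)^2\le2\|B\|_\HS^2$. Here $\|\cdot\|_\HS$ is the Hilbert--Schmidt norm, and $\langle\cdot,\cdot\rangle$ will denote its inner product. Define
$$
A_j(s,t)=n_j^{-1}\sum_{k=0}^{n_j-1}b_j(2^jk-s)b_j(2^jk-t),\qquad p_j(t)=A_j(t,t),
$$
so that $p_j$ is a probability on $\Z$. The lower scale $L=L(n)$ always satisfies $L\to\infty$ and $m\to\infty$, where
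$$
m=n2^{-L},\qquad\tau=n/\sqrt m=\sqrt{n2^L}.
$$
For $0\le u\le J-L$ we have
$$
R_u:=\hat\sigma_{L+u}^2/\sigma_{L+u}^2=1+Q_u+D_u,\qquad Q_u=Q(A_{L+u}),\quad D_u=D(p_{L+u}).
$$

\section{Joint weak convergence of the scalogram under a finite variance}\label{S:scal}

We begin with two general results. The first is a form of the classical degenerate convergence criterion. Put $\Psi(x)=\min(|x|,x^2)$ and $\Lambda(p)=\sum_t\E\Psi(p(t)\xi^2)$.

\begin{lemma}\label{L:D}
Let $p$ and $c_n$, $n\ge1$, be real summable sequences.
\begin{enumerate}[(a)]
\item $\E|D(p)|\le\Lambda(p)^{1/2}+2\Lambda(p)$. In particular, $\E|D(c_n)|\to0$ if $\|c_n\|_1=O(1)$ and $\|c_n\|_\infty\to0$.
\item If $\|c_n\|_2\to0$ and $D(c_n)=o_\PP(1)$, then $\sum_t\E\min(c_n(t)^2\xi^4,1)\to0$. If moreover $c_n\ge0$, then $\Lambda(c_n)\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Split $p(t)\xi_t^2$ according to whether its modulus exceeds $1$, and center both parts. Bound the sum of the small parts in $L^2$ and the other sum in $L^1$. For the second claim, use $\Lambda(p)\le\|p\|_1\E\min(\xi^2,\|p\|_\infty\xi^4)$.

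(b) For $|\theta|\le1$, the continuous logarithm of $\E\rme^{\rmi\theta D(c_n)}$ equals
$$
\sum_t\E\big[\rme^{\rmi\theta c_n(t)\xi^2}-1-\rmi\theta c_n(t)\xi^2\big]+O(\|c_n\|_2^2).
$$
Hence the sum tends to $0$ uniformly in $|\theta|\le1$. For the first claim, integrate its real part over $[0,1]$ and use $1-x^{-1}\sin x\ge c\min(x^2,1)$. For the second, take real and imaginary parts at $\theta=1$ and use $(1-\cos x)+(x-\sin x)\ge c\Psi(x)$ for $x\ge0$.
\end{proof}

\begin{theorem}\label{T:Q}
Let $B_n$ be real symmetric trace class matrices with diagonals $c_n$. Suppose that $2\|B_n\|_\HS^2\to\varsigma^2<\infty$, $\|B_n\|_\op\to0$ and $\|c_n\|_2\to0$. Let $Z$ have law $\N(0,\varsigma^2)$.
\begin{enumerate}[(a)]
\item $Q(B_n)\cl Z$.
\item If $D(c_n)\cl S$ and the characteristic function of $S$ has no zero, then $Q(B_n)+D(c_n)\cl Z+S$, with $Z$ and $S$ independent.
\item $Q(B_n)+D(c_n)\cl Z$ if and only if $D(c_n)=o_\PP(1)$.
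\end{enumerate}
\end{theorem}

Part (a) is classical, see \cite{dJ}. The proof below combines Macaev's inequality for triangular matrices with the principle of conditioning \cite{Ja}.

\begin{proof}
Fix $\theta\in\R$. We claim that, along any subsequence on which $|\E\rme^{\rmi\theta D(c_n)}|\ge z>0$,
\begin{equation}\label{e:fact}
\E\rme^{\rmi\theta(Q(B_n)+D(c_n))}-\rme^{-\theta^2\varsigma^2/2}\,\E\rme^{\rmi\theta D(c_n)}\to0 .
\end{equation}
This gives (b). It gives (a) on replacing the diagonal by $0$, and hence the ``if'' part of (c). Conversely, if the sum tends to $Z$, then $D(c_n)$ is tight, so \eqref{e:fact} applies for all small $\theta$. It shows that $\E\rme^{\rmi\theta D(c_n)}\to1$ for these $\theta$, and (c) follows.

To prove \eqref{e:fact} we may truncate and assume that each $B_n$ is a finite matrix. Let $\Theta$ be its strictly lower triangular part, and write $\Theta=P+\rmi P'$ with $P,P'$ Hermitian. Thus $2P$ is $B_n$ with its diagonal removed. The real part of the identity $\tr\Theta^4=0$ reads
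$$
\tr P^4+\tr P'^4=4\tr P^2P'^2+2\tr(PP')^2 .
$$
In the Schatten norm of order $4$, H\"older's inequality now gives $\|P'\|_4\le\sqrt6\|P\|_4$. Therefore
$$
\|\Theta\|_\op^2\le\|\Theta^T\Theta\|_\HS=\|\Theta\|_4^2\le C\|P\|_\op\|P\|_\HS\to0 .
$$

Let $Y_t=2\sum_{s<t}\Theta(t,s)\xi_s$, so that $Q(B_n)=\sum_t\xi_tY_t$. With $\Sigma=4\Theta^T\Theta$, the last display and Lemma~\ref{L:D}(a) give
$$
\sum_tY_t^2=\tr\Sigma+Q(\Sigma)+D(\operatorname{diag}\Sigma)\to\varsigma^2\quad\text{in }L^1 .
$$
Write $\xi$ as a centered bounded variable plus a centered variable of small variance. Then $Y_t/\|Y_t\|_2$ is the sum of a term bounded in $L^4$ and a term small in $L^2$. Thus the variables $Y_t^2/\E Y_t^2$ are uniformly integrable. As $\max_t\E Y_t^2\le4\|\Theta\|_\op^2\to0$, we get $\sum_t\E[Y_t^2\1(|Y_t|>\epsilon)]\to0$ for every $\epsilon>0$. In particular $\max_t|Y_t|=o_\PP(1)$.

Put $z_t=\E\rme^{\rmi\theta c_n(t)(\xi^2-1)}$, $\zeta_t=\rme^{\rmi\theta c_n(t)(\xi_t^2-1)}/z_t$ and $e_t=\E[\xi_t\zeta_t]$. Then
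$$
\sum_t|e_t|^2\le\sum_t\E|\zeta_t-1|^2=\sum_t(|z_t|^{-2}-1)\le\prod_t|z_t|^{-2}\le z^{-2}.
$$
Moreover $\E[\xi_t^2\zeta_t]\to1$ uniformly in $t$. By Taylor's formula and dominated convergence,
$$
\varphi_t:=\E\big[\rme^{\rmi\theta\xi_tY_t}\zeta_t\mid\xi_s,\,s<t\big]=1+\rmi\theta e_tY_t-\tfrac12\theta^2Y_t^2(1+\epsilon_t),\qquad\max_t|\epsilon_t|=o_\PP(1).
$$
We have $\E|\sum_te_tY_t|^2\le4\|\Theta\|_\op^2z^{-2}\to0$ and $\sum_t|\varphi_t-1|^2=O_\PP(\max_tY_t^2)$. Hence $\prod_t\varphi_t\to\rme^{-\theta^2\varsigma^2/2}$ in probability.

The products $\Pi_t=\prod_{s\le t}z_s\varphi_s$ are predictable and have non-increasing modulus. Stop the process
$$
\Pi_t^{-1}\exp\Big(\rmi\theta\sum_{s\le t}\big[\xi_sY_s+c_n(s)(\xi_s^2-1)\big]\Big)
$$
just before $|\Pi_t|$ falls below $\frac12z\rme^{-\theta^2\varsigma^2/2}$. We obtain a uniformly bounded martingale of mean $1$, and the probability of stopping tends to $0$. This proves \eqref{e:fact}.
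\end{proof}

\begin{remark}
Theorem~2.2 of \cite{GK}, quoted there from \cite{BGK}, asserts that the convergence in (c) holds as soon as $\E|\xi|^{2+\epsilon}<\infty$. That part of the statement is not correct. For
$n^{-1/2}\sum_{t=1}^n\xi_t\xi_{t+1}+(\sqrt n\log n)^{-1}\sum_{t=1}^n(\xi_t^2-1)$, with $\PP(|\xi|>x)\sim cx^{-3}$, the second sum is of order $n^{1/6}/\log n$.
\end{remark}

We now turn to the matrices $A_j$. Consider the conditions
\begin{gather}
1/2-\alpha<d<M+1/4,\label{e:range}\\
f^*\in L^\gamma(-\pi,\pi)\ \text{ and }\ m^{1/\gamma-1/2}\,2^{L(1-2\delta)}=O(1)\quad\text{for some }\gamma\in[1,2].\label{e:F}
\end{gather}
The cases $\gamma=2$ and $\gamma=1$ of \eqref{e:F} contain the two alternatives of \cite[Theorem~2]{RT}. For integers $h,u,u'\ge0$ and real $y$, let
\begin{gather*}
\rho_h(y)=\frac{2^{h(1/2-d)}}{\mathrm K(d)}\int|x|^{-2d}\,\overline{\hat\psi(x)}\hat\psi(2^hx)\rme^{\rmi xy}\rmd x,\\
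V_{u,u'}=2^{1+u\wedge u'}\sum_{l\in\Z}\rho_{|u-u'|}(l)^2 .
\end{gather*}
By Parseval's identity, $V$ is the matrix of \cite[Theorem~4]{RT}.

\begin{lemma}\label{L:A}
Under \eqref{e:range} and \eqref{e:F}, $m\|A_{L+u}\|_\HS^2\le C2^u$ for $0\le u\le J-L$. For fixed $u$ and $u'$,
$$
2m\langle A_{L+u},A_{L+u'}\rangle\to V_{u,u'}<\infty,\qquad\sqrt m\,\|A_{L+u}\|_\op\to0 .
$$
\end{lemma}

\begin{proof}
Fix $h\ge0$, let $j=L+u$, and set $\rho_{j,h}(y)=2^{h/2}\int v_j(x)\overline{v_{j+h}(2^hx)}\rme^{\rmi xy}\rmd x$. Then
\begin{equation}\label{e:cov}
\sum_tb_j(s-t)b_{j+h}(s'-t)=\rho_{j,h}(2^{-j}(s-s')),
\end{equation}
and so
\begin{equation}\label{e:AA}
\langle A_j,A_{j+h}\rangle=n_j^{-1}\sum_{|l|\le m}\omega_n(l)\rho_{j,h}(l)^2 .
\end{equation}
Here $\omega_n(l)$ is the proportion of the integers $k\in[0,n_{j+h})$ with $0\le l+2^hk<n_j$. It tends to $1$ for fixed $l$ and $u$.

Write $\rho_{j,h}=\rho'_{j,h}+\rho''_{j,h}$, where $\rho'_{j,h}$ is the integral over $|x|\le2^j\varepsilon$. The phase of $a^*$ cancels in the integrand, which converges pointwise to that of $\rho_h$ by \eqref{e:H}. By \eqref{e:v}, it is dominated on this set by $C|x|^{2(M-d)}(1+|x|)^{-2\alpha-2M}$. The $2\pi$-periodization of this bound is at most $C(1+|x|^{2(M-d)})$ on $(-\pi,\pi)$, and is square integrable by \eqref{e:range}. Hence $\rho'_{j,h}\to\rho_h$ in $\ell^2(\Z)$ as $j\to\infty$.

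The numbers $\rho''_{j,h}(l)$ are distinct Fourier coefficients of a function bounded by $C2^{j(1-2\delta)}f^*$. Split this function according to whether $f^*\le N$. Apply Bessel's inequality to the first part, and the Hausdorff--Young and H\"older inequalities to the second. For all $j\ge L$ we get
$$
\Big(\sum_{|l|\le m}|\rho''_{j,h}(l)|^2\Big)^{1/2}\le C2^{L(1-2\delta)}\Big(N+m^{1/\gamma-1/2}\|f^*\1(f^*>N)\|_\gamma\Big).
$$
By \eqref{e:F}, this tends to $0$ as $n\to\infty$ and then $N\to\infty$. The first two claims now follow from \eqref{e:AA}.

The non-zero eigenvalues of $A_j$ are those of the Gram matrix $n_j^{-1}[\rho_{j,0}(k-k')]$. For fixed $u$, therefore, $\sqrt m\|A_j\|_\op\le Cm^{-1/2}\sum_{|l|\le m}|\rho_{j,0}(l)|$. For every $N$, this is at most $C(\sum_{|l|>N}\rho_0(l)^2)^{1/2}+o(1)$ by the Cauchy--Schwarz inequality.
\end{proof}

\begin{lemma}\label{L:p}
Let $1<r<\infty$ and $1/r>2-2\delta$. Then $\|p_j\|_r\le Cn^{1/r-1}$ for $L\le j\le J$. Moreover $m\|p_{L+u}\|_2^2\le m\|p_{L+u}\|_\infty\to0$ for fixed $u$.
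\end{lemma}

Such an $r$ always exists, and $r=2$ is allowed when $d>3/4-\alpha$.

\begin{proof}
Let $v_{j,l}=v_j(\cdot+2\pi l)\in L^2(0,2\pi)$. It vanishes unless $-2^{j-1}\le l<2^{j-1}$. By Parseval's identity,
\begin{equation}\label{e:q}
q_j(t):=2^j\sum_{k\in\Z}b_j(2^jk-t)^2=\Big\|\sum_l\rme^{-2\pi\rmi lt2^{-j}}v_{j,l}\Big\|^2 .
\end{equation}
The sequence $q_j$ has period $2^j$ and mean $1$. Let $r'=2r/(2r-1)$. The Hausdorff--Young inequality on $\Z/2^j\Z$, which also holds for Hilbert space valued functions, gives
$$
\Big(2^{-j}\sum_{0\le t<2^j}q_j(t)^r\Big)^{1/(2r)}\le\Big(\sum_l\|v_{j,l}\|^{r'}\Big)^{1/r'} .
$$
By \eqref{e:vtail} and H\"older's inequality, the indices $2^i\le|l|<2^{i+1}$ contribute at most $C2^{i(1-\delta r')}$ to the last sum. Since $\delta r'>1$, both sides are bounded in $j$.

Now $p_j(t)\le q_j(t)/(2^jn_j)\le Cq_j(t)/n$, and the sum of $p_j$ over $t+2^j\Z$ is $2^{-j}q_j(t)$. Thus
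$$
\|p_j\|_r^r\le Cn^{1-r}2^{-j}\sum_{0\le t<2^j}q_j(t)^r\le Cn^{1-r}.
$$
Finally $\max q_j\le C2^{j/r}$, so that $m\|p_{L+u}\|_\infty\le C2^{(L+u)/r-L}\to0$.
\end{proof}

The next lemma locates the mass of $p_j$. Under Assumption~\ref{A3}, put
$$
v(x)=\mathrm K(d)^{-1/2}\chi(x)|x|^{-d}\,\overline{\hat\psi(x)} .
$$

\begin{lemma}\label{L:loc}
Suppose that Assumption~\ref{A3} holds and that
\begin{equation}\label{e:rangeb}
(1+\beta)/2-\alpha<d<M+1/4 .
\end{equation}
Then $\|v_j-v\|_2^2\le C2^{-\beta j}$, and for some $\eta\in(1/2,1)$ and all $L\le j\le J$,
\begin{equation}\label{e:loc}
\sum_{|t|>2n}p_j(t)\le\sum_tb_j(t)^2\min(|t|/n,1)\le C\big((2^j/n)^\eta+2^{-\beta j}\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $E(\lambda)=\hat\phi(\lambda)|\lambda|^da^*(\lambda)-\sqrt{f^*(0)}\chi(\lambda)$. Since $\hat\phi(\lambda)=1+O(|\lambda|)$, we have $\int_{-y}^y|E|^2\le Cy^{1+\beta}$ for $y\le\pi$. By \eqref{e:H},
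\begin{multline*}
\big\|2^{-jd}\sigma_jv_j-\sqrt{f^*(0)\mathrm K(d)}\,v\big\|_2^2\\
\le C2^{j(1-2\delta)}+2\int_{|x|\le2^j\pi}|x|^{-2d}|\hat\psi(x)|^2|E(2^{-j}x)|^2\rmd x .
\end{multline*}
The set $2^i\le|x|<2^{i+1}$ contributes to the integral at most $C2^{-\beta j}2^{i(1+\beta+2M-2d)}$ if $i\le0$, and at most $C2^{-\beta j}2^{i(1+\beta-2\delta)}$ if $i>0$. As $2\delta>1+\beta$, the first claim follows on normalizing both functions.

Choose $\eta\in(1/2,1)$ with $\eta\le1+2(M-d)$. For $|x|\le1$ we have $|v(x)|+|xv'(x)|\le C|x|^{(\eta-1)/2}$. Since $\psi$ has compact support, $\hat\psi$ is its own convolution with a Schwartz function. So $\hat\psi'$ also obeys the bound (W-2), and $|v'(x)|\le C|x|^{-\delta}$ for $|x|\ge1$. For $0<h\le1$ it follows that
$$
\|v(\cdot+h)-v\|_2^2\le4\int_{|x|\le3h}|v|^2+h^2\int_{|x|\ge h}|v'|^2\le Ch^\eta .
$$
By Parseval's identity,
$$
\sum_tb_j(t)^2|\rme^{\rmi th2^{-j}}-1|^2\le2\|v_j(\cdot+h)-v_j\|_2^2\le C(h^\eta+2^{-\beta j}).
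$$
Averaging over $h\in(0,1/y)$ gives $\sum_{|t|>y2^j}b_j(t)^2\le C(y^{-\eta}+2^{-\beta j})$ for $y\ge1$. This bound is trivial for $y<1$. Its average over $0<y<n2^{-j}$ is the second inequality of \eqref{e:loc}. The first holds because $0\le2^jk\le n$ for $0\le k<n_j$.
\end{proof}

We shall use twice the following consequence of H\"older's inequality. Let $r>1$.
\begin{equation}\label{e:many}
\parbox{0.85\textwidth}{If $\|c_n\|_r\le Cn^{1/r-1}$ and $\liminf\sum_{|t|\le2n}|c_n(t)|>0$, then, for large $n$, $|c_n(t)|\ge c/n$ for at least $cn$ values of $t$.}
\end{equation}

\begin{theorem}\label{T:scal}
Suppose that Assumption~\ref{A2}, \eqref{e:range} and \eqref{e:F} hold. Consider the convergence of finite-dimensional distributions
\begin{equation}\label{e:scalclt}
\big\{\sqrt m\,(\hat\sigma_{L+u}^2/\sigma_{L+u}^2-1),\ u\ge0\big\}\cl\N(0,V).
\end{equation}
\begin{enumerate}[(a)]
\item It holds if and only if $\Lambda(\sqrt m\,p_{L+u})\to0$ for every $u\ge0$. This is the case if $\E\xi^4<\infty$.
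\item If $d>3/4-\alpha$, a sufficient condition is
\begin{equation}\label{e:S}
\E\min\big(2^{-L}\xi^4,\sqrt m\,\xi^2\big)\to0 .
\end{equation}
\item Under Assumption~\ref{A3}, Condition \eqref{e:S} is necessary.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemmas~\ref{L:A} and~\ref{L:p}, Theorem~\ref{T:Q} applies to every finite linear combination of the matrices $\sqrt mA_{L+u}$. Thus \eqref{e:scalclt} holds if and only if $\sqrt mD_u=o_\PP(1)$ for every $u$. Lemma~\ref{L:D} and the bound $\Lambda(p)\le\|p\|_2^2\,\E\xi^4$ give (a).

The left side of \eqref{e:S} equals $n\E\Psi(\xi^2/\tau)$. For $y\ge0$,
$$
\min(y,y^2)\Psi(x)\le\Psi(yx)\le(y+y^2)\Psi(x).
$$
Take $y=np_j(t)$ and $x=\xi^2/\tau$. Lemma~\ref{L:p} with $r=2$ gives $\Lambda(\sqrt m\,p_j)\le Cn\E\Psi(\xi^2/\tau)$, uniformly in $L\le j\le J$. This proves (b).

For (c), decrease $\beta$ until \eqref{e:rangeb} holds. By \eqref{e:loc} we may apply \eqref{e:many} to $p_L$, and we get $\Lambda(\sqrt m\,p_L)\ge cn\E\Psi(\xi^2/\tau)$.
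\end{proof}

\begin{remark}
The bound $d<M+1/4$ is optimal in Theorem~\ref{T:scal}, whatever the law of $\xi$. Suppose that $\int t^M\psi(t)\rmd t\ne0$ and $M+1/4\le d<M+1/2$. Then $\sum_l\rho_0(l)^2=\infty$, so $m\|A_L\|_\HS^2\to\infty$ by \eqref{e:AA} and Fatou's lemma, while $m\|p_L\|_2^2\to0$. A random choice gives sets $I=I_n\subset\Z$ with $m\sum_{s\in I,t\notin I}A_L(s,t)^2\to\infty$.

Replace $(\xi_t)$ by an independent copy $(\xi_t')$ on $I$, on its complement, or on both. The alternating sum of the four resulting versions of $\sqrt m(R_0-1)$ is
$$
2\sqrt m\sum_{s\in I,\,t\notin I}A_L(s,t)(\xi_s-\xi_s')(\xi_t-\xi_t').
$$
Its $L^1$ and $L^2$ norms are comparable, by the Jensen and Khintchine inequalities, and they tend to infinity. By the Paley--Zygmund inequality, $\sqrt m(R_0-1)$ is not tight.
\end{remark}

The Whittle estimator may involve an unbounded number of scales. It is handled by the following result.

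\begin{theorem}\label{T:w}
Let $w_u(n)$ be real weights, equal to $0$ for $u>J-L$, such that $w_u(n)\to w_u$ and $\sum_u2^{u/2}\sup_n|w_u(n)|<\infty$. Under Assumption~\ref{A2}, \eqref{e:range} and \eqref{e:F}, the matrices $\sqrt m\sum_uw_u(n)A_{L+u}$ satisfy the conditions of Theorem~\ref{T:Q} with $\varsigma^2=w^TVw$. Consequently
$$
\sqrt m\sum_uw_u(n)(R_u-1)\cl\N(0,w^TVw)
$$
if and only if $\mathcal D_n:=\sqrt m\sum_uw_u(n)D_u=o_\PP(1)$. This is the case if $\E\xi^4<\infty$, or under the conditions of Theorem~\ref{T:scal}(b).
\end{theorem}

\begin{proof}
The Hilbert--Schmidt norm dominates the operator norm and the $\ell^2$ norm of the diagonal. The first claim thus follows from Lemmas~\ref{L:A} and~\ref{L:p} by dominated convergence in $u$. If $\E\xi^4<\infty$, the variance of $\mathcal D_n$ tends to $0$. The bound in the proof of Theorem~\ref{T:scal}(b) is uniform in $j$, which gives the last claim.
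\end{proof}

\section{The log-regression estimator}\label{S:reg}

Fix $\ell\ge1$ and weights $w_0,\dots,w_\ell$ with $\sum_uw_u=0$ and $2\log2\sum_uuw_u=1$. The estimator is
$$
\hat d_n=\sum_{u=0}^\ell w_u\log\hat\sigma_{L+u}^2 .
$$
We call $L$ \emph{admissible} if $m\to\infty$ and $m2^{-2\beta L}\to0$. This is the condition of \cite[Theorem~4]{RT}, where it is shown that, if $\E\xi^4<\infty$ and $(1+\beta)/2-\alpha<d\le M$,
\begin{equation}\label{e:clt}
\sqrt m\,(\hat d_n-d)\cl\N(0,w^TVw).
\end{equation}

Under Assumption~\ref{A3}, the limit of the periodic weights \eqref{e:q} is the $1$-periodic function
$$
G(s)=\Big\|\sum_l\rme^{-2\pi\rmi ls}v(\cdot+2\pi l)\Big\|_{L^2(0,2\pi)}^2 .
$$
Its Fourier coefficients are $G_k=\int v(x+2\pi k)\overline{v(x)}\rmd x$. We call the filter \emph{non-degenerate} if Assumption~\ref{A3} holds and $G$ is not constant, that is, $G_k\ne0$ for some $k\ge1$.

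\begin{theorem}\label{T:reg}
Suppose that Assumptions~\ref{A1} and~\ref{A2} and Condition~\eqref{e:rangeb} hold.
\begin{enumerate}[(a)]
\item The limit \eqref{e:clt} holds for every admissible $L$ if
\begin{equation}\label{e:weak}
\sup_{x>0}\,x^{\nu_\beta}\,\PP(|\xi|>x)<\infty .
\end{equation}
\item If \eqref{e:weak} fails and the filter is non-degenerate, there is an admissible $L$ for which $\sqrt m(\hat d_n-d)$ is not tight.
\item Let Assumption~\ref{A3} hold, let $d>3/4-\alpha$ and let $L$ be admissible. Then \eqref{e:clt} holds if
\begin{equation}\label{e:E}
\E\min(2^{-L}\xi^4,n)\to0 .
\end{equation}
If the filter is non-degenerate, \eqref{e:E} is also necessary.
\end{enumerate}
\end{theorem}

\begin{remark}
By Proposition~\ref{P:nd}, non-degenerate filters with $f^*=1$ exist for every $\psi$ and every $d$. So (a) and (b) prove statement (1) of the introduction for all parameters satisfying \eqref{e:rangeb}. Taking Laplace transforms, one sees that \eqref{e:E} means that the sample fourth moment $n^{-1}\sum_{t=1}^n\xi_t^4$ is $o_\PP(2^L)$.
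\end{remark}

\begin{proof}
Let $L$ be admissible. Since $2\delta-1>\beta$, Condition \eqref{e:F} holds with $\gamma=1$. By Lemmas~\ref{L:D}--\ref{L:p}, $Q_u=O_\PP(m^{-1/2})$ and $R_u\to1$ in $L^1$ for each $u$. Next,
\begin{equation}\label{e:bias}
\sigma_j^2=f^*(0)\mathrm K(d)2^{2jd}\big(1+O(2^{-\beta j})\big).
\end{equation}
This is proved in \cite[Theorem~1(a)]{MRT07} for $(1+\beta)/2-\alpha<d<M+1/2$ and bounded $f^*$. It extends to our case because changing $f^*$ away from the origin changes $2^{-2jd}\sigma_j^2$ by $O(2^{j(1-2\delta)})$. Therefore
\begin{equation}\label{e:log}
\hat d_n-d=\sum_uw_u\log R_u+o(m^{-1/2}).
\end{equation}
For use in the next section, we estimate $\mathcal D_n$ for all weights such that
\begin{equation}\label{e:weights}
\sum_uw_u(n)=0,\qquad w_u(n)\to w_u,\qquad|w_u(n)|\le C(1+u)2^{-u}.
\end{equation}

\emph{Step 1: proof of (a).} Let $r=\nu_\beta/2=(1+2\beta)/(1+\beta)\in(1,2)$. Integrating the tail bound \eqref{e:weak} gives $\E\Psi(y\xi^2)\le C|y|^r$. Since $1/r>1-\beta>2-2\delta$, Lemma~\ref{L:p} applies. Uniformly in $L\le j\le J$,
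$$
\Lambda(\sqrt m\,p_j)\le Cm^{r/2}n^{1-r}=C\big(m2^{-2\beta L}\big)^{1/(2+2\beta)}\to0 .
$$
Hence $\sup_u\sqrt m\,\E|D_u|\to0$ and $\mathcal D_n=o_\PP(1)$. Expand the logarithms in \eqref{e:log} at $1$ and apply Theorem~\ref{T:w}.

\emph{Step 2: truncation, under the assumptions of (c).} For $y\ge1$ let
$$
e_n(y)=n\E\min\big(\xi^4/(y\tau)^2,1\big),\qquad\mu_n=\E\min(\xi^2,\tau).
$$
Then $\mu_n\to1$, $e_n(y)\le e_n(1)\le y^2e_n(y)$, and \eqref{e:E} says that $e_n(1)\to0$. The event $\Omega_y=\{\max_{|t|\le2n}\xi_t^2\le y\tau\}$ has probability at least $1-5e_n(y)$. With $j=L+u$, write
\begin{multline*}
1+D_u-\mu_n=\sum_tp_j(t)\big(\min(\xi_t^2,\tau)-\mu_n\big)\\
+\sum_{|t|\le2n}p_j(t)(\xi_t^2-\tau)_++\sum_{|t|>2n}p_j(t)(\xi_t^2-\tau)_+ .
\end{multline*}
By Lemma~\ref{L:p} with $r=2$, the first sum has variance at most $Ce_n(1)/m$. On $\Omega_y$, the second is at most $y\tau\sum_tp_j(t)\1(\xi_t^2>\tau)$, whose mean is at most $ye_n(1)/\sqrt m$. The mean of the third is bounded by \eqref{e:loc}. As $\eta>1/2$ and $L$ is admissible, we get, with $o(1)$ uniform in $u$,
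\begin{equation}\label{e:trunc}
\sqrt m\,\E\big[|1+D_u-\mu_n|\1_{\Omega_y}\big]\le Ce_n(1)^{1/2}+ye_n(1)+o(1)2^{\eta u}.
\end{equation}
Suppose that
\begin{equation}\label{e:T}
\lim_{y\to\infty}\limsup_{n\to\infty}e_n(y)=0 .
\end{equation}
Then $e_n(1)$ is bounded, and $R_u=\mu_n+O_\PP(m^{-1/2})$ for each $u$. Expanding the logarithms in \eqref{e:log} at $\mu_n$ and using $\sum w_u=0$, we obtain
\begin{equation}\label{e:lin}
\sqrt m(\hat d_n-d)=\sqrt m\sum_uw_u(R_u-1)+o_\PP(1).
\end{equation}
Condition \eqref{e:E} implies \eqref{e:T}. Since $\eta<1$, it also implies $\mathcal D_n=o_\PP(1)$, by \eqref{e:weights} and \eqref{e:trunc} with $y=1$. Theorem~\ref{T:w} now gives the first part of (c).

\emph{Step 3: the diagonal weights do not cancel.} From now on the filter is non-degenerate. This step and the next do not require $d>3/4-\alpha$. Put $G_\omega=0$ for $\omega\notin\Z$. For real $\omega$, and $j=L+u$ with $u$ fixed, the convergence $v_j\to v$ gives
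$$
\sum_tp_j(t)\rme^{2\pi\rmi\omega t2^{-j}}=\Big(n_j^{-1}\sum_{k=0}^{n_j-1}\rme^{2\pi\rmi\omega k}\Big)\int_{-\pi}^\pi b_j^*(\lambda+2\pi\omega2^{-j})\overline{b_j^*(\lambda)}\rmd\lambda\to G_\omega .
$$
With $P_n=\sum_uw_u(n)p_{L+u}$, it follows that
\begin{equation}\label{e:freq}
\sum_tP_n(t)\rme^{2\pi\rmi\omega t2^{-L}}\to\sum_uw_uG_{2^u\omega}.
\end{equation}
Let $k\ge1$ be the least integer with $G_k\ne0$, and let $u_0$ be the largest index with $w_{u_0}\ne0$. For $\omega=k2^{-u_0}$ the limit is $w_{u_0}G_k\ne0$. By \eqref{e:loc} and Lemma~\ref{L:p}, we may therefore apply \eqref{e:many} to $P_n$. Combining this with Markov's inequality, we find for large $n$ a set $I=I_n$ of at least $cn$ integers such that
\begin{equation}\label{e:I}
|P_n(t)|\ge c/n\quad\text{and}\quad\sum_u|w_u(n)|\,p_{L+u}(t)\le C/n\qquad(t\in I).
\end{equation}

\emph{Step 4: tightness of $\sqrt m(\hat d_n-d)$ implies \eqref{e:T}.} Replace the $\xi_t$, $t\in I$, by independent copies $\xi'_t$, and mark the resulting statistics with a prime. Put $\Xi_t=\xi_t^2-\xi_t'^2$ and
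$$
\Delta_u=D_u-D_u'=\sum_{t\in I}p_{L+u}(t)\Xi_t,\qquad\Upsilon=n^{-1}\Big(\sum_{t\in I}\Xi_t^2\Big)^{1/2}.
$$
We have $\log R_u-\log R_u'=(1+\epsilon_u)(R_u-R_u')$ with $\epsilon_u=o_\PP(1)$. Hence, by \eqref{e:log} and the tightness of $\sqrt mQ_u$,
$$
\mathcal T_n:=\sqrt m\sum_uw_u(1+\epsilon_u)\Delta_u\quad\text{is tight.}
$$
Given the $|\Xi_t|$, the signs of the $\Xi_t$ are independent and symmetric. By \eqref{e:I} and the Paley--Zygmund inequality, $|\sum_uw_u\Delta_u|\ge c\Upsilon/2$ with conditional probability at least $3/16$. By \eqref{e:I} and Chebyshev's inequality, $\sum_u|w_u\Delta_u|\le C\Upsilon$ with conditional probability at least $15/16$. For every $x>0$, then,
$$
\PP(|\mathcal T_n|\ge cx/4)\ge\tfrac18\PP(\sqrt m\,\Upsilon\ge x)-\PP\big(\max_u|\epsilon_u|>c/(4C)\big).
$$
So $m\Upsilon^2=\tau^{-2}\sum_{t\in I}\Xi_t^2$ is tight. By independence, for any $t\in I$,
$$
\E\rme^{-m\Upsilon^2/y^2}\le\exp\big(-cn\E\min(\Xi_t^2/(y\tau)^2,1)\big).
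$$
Thus \eqref{e:T} holds with $\xi^4$ replaced by $\Xi_t^2$. The event $\{\xi_t'^2\le2\}$ is independent of $\xi_t$ and has probability at least $1/2$. On it, $\xi_t^4\le2\Xi_t^2+8$. Since $n/\tau^2=2^{-L}\to0$, \eqref{e:T} follows.

\emph{Step 5: necessity in (c).} If \eqref{e:clt} holds, Steps 4 and 2 give \eqref{e:lin}. By Theorem~\ref{T:w}, $D(\sqrt mP_n)=o_\PP(1)$. Lemma~\ref{L:D}(b) and \eqref{e:I} then give $e_n(1)\to0$.

\emph{Step 6: proof of (b).} Let $r=\nu_\beta/2$. There are $y_i\to\infty$ with $x_i:=y_i^r\,\PP(\xi^2>y_i)\to\infty$. Put $z_i=\min(\sqrt{x_i},\log y_i)$. At the sample sizes $n=\lceil y_i^r/z_i\rceil$, which we may assume distinct, let $L$ be the largest integer with $n2^L\le y_i^2$. Then $2^L\asymp y_i^{2-r}z_i$. Since $(2-r)(1+2\beta)=r$,
$$
m\asymp y_i^{2r-2}z_i^{-2}\to\infty,\qquad m2^{-2\beta L}\asymp z_i^{-2-2\beta}\to0,
$$
whereas $e_n(1)\ge n\PP(\xi^2>y_i)\ge x_i/z_i\to\infty$. At the other sample sizes use any admissible sequence. The resulting $L$ is admissible and violates \eqref{e:T}, so Step 4 proves (b).
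\end{proof}

For power tails we can identify the limit when \eqref{e:E} fails.

\begin{theorem}\label{T:stable}
Suppose that Assumptions~\ref{A1}--\ref{A3} and \eqref{e:rangeb} hold, that $d>3/4-\alpha$ and that $L$ is admissible. Let $\PP(|\xi|>x)\sim c_0x^{-\nu}$ with $c_0>0$ and $2<\nu<4$. Put $r=\nu/2$, and let $S$ be the $r$-stable variable with
$$
\log\E\rme^{\rmi\theta S}=-c_0\Gamma(1-r)\,2^{-\ell}\int_0^{2^\ell}\Big(-\rmi\theta\sum_uw_uG(2^{-u}s)\Big)^r\rmd s .
$$
Let $Z$ have law $\N(0,w^TVw)$ and be independent of $S$. Along any subsequence on which $(n^{4/\nu-1}2^{-L})^{1/2}\to\varkappa\in[0,\infty]$,
$$
\sqrt m(\hat d_n-d)\cl Z+\varkappa S\ \text{ if }\varkappa<\infty,\qquad n^{1-2/\nu}(\hat d_n-d)\cl S\ \text{ if }\varkappa=\infty .
$$
If the filter is non-degenerate, $S$ is not zero.
\end{theorem}

\begin{proof}
Let $j=L+u$ with $u\le\ell$. Keep only the terms $|l|\le N$ in the sum inside the norm in \eqref{e:q}. By Parseval's identity and \eqref{e:vtail}, the error in quadratic mean over $t$ tends to $0$ as $N\to\infty$, uniformly in $j$. Since $v_j\to v$, it follows that $q_j(\lfloor2^js\rfloor)\to G(s)$ in $L^1(0,1)$.

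By \eqref{e:loc}, $\sum_{0\le t<n}p_j(t)\to1$. The upper bound $q_j/(2^jn_j)$ for $p_j$ also has a sum over $[0,n)$ tending to $1$. Hence
$$
n^{-1}\sum_t\big|np_j(t)-q_j(t)\1(0\le t<n)\big|\to0 .
$$
Lemma~\ref{L:p} and its proof bound the corresponding quadratic means, so both convergences hold with exponent $r<2$ as well. Thus
$$
n^{-1}\sum_t(-\rmi\theta nP_n(t))^r\to2^{-\ell}\int_0^{2^\ell}\Big(-\rmi\theta\sum_uw_uG(2^{-u}s)\Big)^r\rmd s .
$$
The tail assumption gives $\log\E\rme^{\rmi y(\xi^2-1)}\sim-c_0\Gamma(1-r)(-\rmi y)^r$ as $y\to0$. Moreover $n^{1-1/r}\|P_n\|_\infty\le Cn^{1/2-1/r}\to0$ and $n^{1-1/r}\|P_n\|_r\le C$. Therefore $n^{1-1/r}D(P_n)\cl S$.

As in Step 1, $\Lambda(n^{1-1/r}p_j)\le C$, so $R_u-1=O_\PP(m^{-1/2}+n^{1/r-1})$. Expand \eqref{e:log} at $1$ and apply Theorems~\ref{T:w} and~\ref{T:Q}. The last claim holds because Step 3 exhibits a non-zero Fourier coefficient of $\sum_uw_uG(2^{-u}s)$.
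\end{proof}

For example, take $\beta=2$, a non-degenerate filter, and normalized Student innovations with three degrees of freedom. All scales $n^{1/5}\ll2^L\ll n$ are admissible, but \eqref{e:clt} holds exactly when $2^L\gg n^{1/3}$. For $2^L\ll n^{1/3}$ the limit is $3/2$-stable.

\section{The wavelet Whittle estimator}\label{S:whi}

Let $L<U\le J$ with $U-L\to\ell\in\{1,2,\dots,\infty\}$. For $0\le u\le U-L$, put $\pi_u=n_{L+u}/\sum_{j=L}^Un_j$ and $\bar u=\sum_uu\pi_u$. The estimator of \cite{MRT08} can be written
$$
\tilde d_n=\mathop{\mathrm{Argmin}}_{d'\in\R}\ \sum_{u=0}^{U-L}\pi_u2^{-2d'(u-\bar u)}\hat\sigma_{L+u}^2 .
$$
Define
$$
w_u(n)=\frac{\pi_u(u-\bar u)}{2\log2\,\sum_i\pi_i(i-\bar u)^2},
$$
and $w_u(n)=0$ for $u>U-L$. We have $\pi_u\le C2^{-u}$, and $\pi_u\to2^{-u}/(2-2^{-\ell})$ for $u\le\ell$. So these weights satisfy \eqref{e:weights}. Let $w$ be their limit. Then $w^TVw$ is the variance $\rho^2(d,\ell)$ of \cite[Theorem~5]{RT}.

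\begin{theorem}\label{T:whi}
With this $w$, all three parts of Theorem~\ref{T:reg} hold for $\tilde d_n$ in place of $\hat d_n$. If $\ell<\infty$, so does Theorem~\ref{T:stable}.
\end{theorem}

\begin{remark}
In particular, the condition $Lm^{-1/8}\to0$ of \cite[Theorem~5]{RT} is not needed.
\end{remark}

\begin{proof}
By \eqref{e:bias}, $\tilde d_n-d$ minimizes the convex function
$$
F_n(x)=\sum_u\pi_u2^{-2x(u-\bar u)}R_u(1+\epsilon_{n,u}),
$$
where the $\epsilon_{n,u}$ are deterministic and uniformly $o(m^{-1/2})$. Recall that $\E R_u=1$ and that $R_u\to1$ in $L^1$ for each $u$. By dominated convergence, $F_n'(0)=o_\PP(1)$ and
$$
F_n''(0)=(2\log2)^2\sum_u\pi_u(u-\bar u)^2+o_\PP(1),
$$
which has a positive limit. Also $\E\sup_{|x|\le1/4}|F_n'''(x)|\le C\sum_u(1+u)^32^{-u/2}<\infty$. With probability tending to one, $F_n$ therefore has a unique minimizer, equal to $-(1+o_\PP(1))F_n'(0)/F_n''(0)$. This means that
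\begin{equation}\label{e:wlin}
\sqrt m(\tilde d_n-d)=(1+o_\PP(1))\Big(\sqrt m\sum_uw_u(n)(R_u-1)+o_\PP(1)\Big).
\end{equation}

Relation \eqref{e:wlin} replaces \eqref{e:log} and \eqref{e:lin} in the proofs of Section~\ref{S:reg}. The bounds on $\mathcal D_n$ in Steps 1 and 2 were proved under \eqref{e:weights}. In Step 4 we may take $\epsilon_u=0$, so the upper bound on $\sum_u|w_u\Delta_u|$ is not needed. The only point left is to find, when $\ell=\infty$, an $\omega$ for which the limit in \eqref{e:freq} is not zero.

In this case $w_u$ is proportional to $(u-1)2^{-u}$. Take $k\ge1$ with $G_k\ne0$, and put $g_i=G_{2^ik}$ and $y_i=\sum_u(u-1)2^{-u}g_{i+u}$. Comparing coefficients gives
$$
y_i-y_{i+1}+\tfrac14y_{i+2}=g_{i+1}-g_i .
$$
If all the $y_i$ vanished, $(g_i)$ would be a non-zero constant. But $g_i\to0$, because $v\in L^2$. So $y_i\ne0$ for some $i\ge0$, and we take $\omega=2^ik$.
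\end{proof}

\section{Estimation from the undecimated scalogram}\label{S:und}

Following \cite{Pe,BB}, we now use all the available translates of the wavelet filter. Let $N_j=n-\mathrm T+2-2^j\mathrm T$ and
$$
\bar\sigma_j^2=N_j^{-1}\sum_{k=0}^{N_j-1}\Big(\sum_lh_{j,k-l}X_l\Big)^2,\qquad\bar V_{u,u'}=2^{1+u\wedge u'}\int\rho_{|u-u'|}(y)^2\rmd y .
$$
The matrix $\bar V$ is the one found in \cite{BB} under four moments.

\begin{theorem}\label{T:und}
Suppose that Assumptions~\ref{A1}--\ref{A3} and \eqref{e:rangeb} hold and that $L$ is admissible. Let $\bar d_n$ be either of the two estimators with $\hat\sigma_j^2$ replaced by $\bar\sigma_j^2$, and let $w$ be the corresponding weights. Then, with no further moment condition,
$$
\sqrt m\,(\bar d_n-d)\cl\N(0,w^T\bar Vw),\qquad\text{and}\qquad w^T\bar Vw\le w^TVw .
$$
\end{theorem}

\begin{proof}
Define $\bar A_j$, $\bar p_j$ and $\bar D_u$ as in Section~\ref{S:def}. Sort the indices $k$ by their residue modulo $2^j$. This shows that $\bar A_j$ is a convex combination of translates of $A_j$ and, if $n_j\ge2$, of the analogous matrix with $n_j-1$ terms. So the norm bounds of Lemmas~\ref{L:A} and~\ref{L:p} hold for $\bar A_j$ and $\bar p_j$.

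For fixed $u,h$ and $j=L+u$, \eqref{e:cov} gives
$$
2m\langle\bar A_j,\bar A_{j+h}\rangle=(1+o(1))\,2^{1+u}\,2^{-j}\sum_{|l|\le n}\bar\omega_n(l)\rho_{j,h}(2^{-j}l)^2 .
$$
Here $0\le\bar\omega_n\le1$, and $\bar\omega_n\to1$ uniformly on $|l|\le y2^j$ for each $y$. The part $\rho''_{j,h}$ is uniformly $O(2^{L(1-2\delta)})=o(m^{-1/2})$ and is thus negligible. By the domination used in Lemma~\ref{L:A}, the integrand of $\rho'_{j,h}$ converges in $L^1(\R)$ and in $L^2(\R)$. Hence $\rho'_{j,h}\to\rho_h$ uniformly and, by Parseval's identity, $2^{-j}\sum_l\rho'_{j,h}(2^{-j}l)^2\to\int\rho_h^2$. The second fact bounds the upper limit of the display, and the first bounds its lower limit. The limit is $\bar V_{u,u+h}$. Thus the equivalence in Theorem~\ref{T:w} holds for the undecimated scalogram, with $\bar V$ in place of $V$.

The probability $\bar p_j$ is the mixture, with weights $b_j(s)^2$, of the uniform laws on the integer intervals $[-s,N_j-s)$. Its $\ell^1$ distance to the uniform law on $[0,n)$ is at most
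$$
2(n-N_j)/n+2\sum_sb_j(s)^2\min(|s|/n,1)\le C\big((2^j/n)^\eta+2^{-\beta j}\big),
$$
by \eqref{e:loc}. With $\bar\mu_n=n^{-1}\sum_{0\le t<n}\xi_t^2$, we get
$$
\sqrt m\,\E|1+\bar D_u-\bar\mu_n|\le o(1)2^{\eta u}.
$$
The variable $\bar\mu_n$ does not depend on $u$ and tends to $1$ in probability. By \eqref{e:weights}, $\sqrt m\sum_uw_u(n)\bar D_u=o_\PP(1)$. Expanding the logarithms at $\bar\mu_n$ gives \eqref{e:lin}, and the proof of \eqref{e:wlin} is unchanged. The central limit theorem follows.

For the inequality it suffices to treat $w$ supported in $\{0,\dots,\ell\}$ with $\ell$ finite. The average of the translates of $A_{L+u}$ by $0,1,\dots,2^{L+\ell}-1$ differs from $\bar A_{L+u}$ by $O(1/m)$ in trace norm. By convexity,
$$
\Big\|\sum_uw_u\bar A_{L+u}\Big\|_\HS\le\Big\|\sum_uw_uA_{L+u}\Big\|_\HS+O(1/m).
$$
Multiply by $\sqrt{2m}$ and let $n\to\infty$.
\end{proof}

\appendix
\section{The phase of the linear filter}

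We use standard facts on Hardy spaces, for which see \cite{Ko}. The $\xi_t$ are the Wold innovations of $\Delta^KX$ when $a(t)=0$ for $t<0$ and $\sum_ta(t)z^t$ is an outer function.

\begin{proposition}\label{P:wold}
For Wold innovations, Assumption~\ref{A1} implies Assumption~\ref{A3}, with
\begin{equation}\label{e:chi}
\chi(\lambda)=\pm\rme^{-\rmi\pi d\operatorname{sgn}(\lambda)/2}.
\end{equation}
\end{proposition}

\begin{proof}
The function $g=\frac12\log(f^*/f^*(0))$ is even, integrable, and $O(|\lambda|^\beta)$ at $0$. Let $\tilde g$ be its conjugate function. An outer function with real coefficients is determined up to sign by its modulus, so
$$
a^*(\lambda)=\pm(1-\rme^{-\rmi\lambda})^{-d}\sqrt{f^*(\lambda)}\,\rme^{-\rmi\tilde g(\lambda)}.
$$
Since $\lambda^d(1-\rme^{-\rmi\lambda})^{-d}=\rme^{-\rmi\pi d/2}+O(\lambda)$ for $\lambda>0$, it suffices to prove that $\int_0^y\tilde g^2=O(y^{1+\beta})$.

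Write $g=g_1+g_2$ with $g_1=g\1_{[-2y,2y]}$. Then $\|\tilde g_1\|_2^2\le\|g_1\|_2^2\le Cy^{1+2\beta}$. Since $g_2$ is even, we have for $0<\lambda<y$
\begin{align*}
|\tilde g_2(\lambda)|&\le C\int_{2y}^\pi|g(x)|\,\Big|\cot\frac{\lambda-x}2+\cot\frac{\lambda+x}2\Big|\rmd x\\
&\le Cy\int_{2y}^\pi\frac{|g(x)|}{x^2}\rmd x\le Cy^{\beta/2}.\qedhere
\end{align*}
\end{proof}

\begin{proposition}\label{P:nd}
Fix the wavelet $\psi$.
\begin{enumerate}[(a)]
\item For the phase \eqref{e:chi}, $G_1\ne0$ for all but finitely many $d$ in the range \eqref{e:rangeb}.
\item For every $d$ in this range, there is a $\chi$ as in Assumption~\ref{A3} with $G_1\ne0$. Thus $a^*(\lambda)=|1-\rme^{-\rmi\lambda}|^{-d}\chi(\lambda)$, with $K=M$, is a non-degenerate filter.
\end{enumerate}
\end{proposition}

\begin{proof}
The function $F(x)=\hat\psi(x)\hat\psi(-x-2\pi)$ is entire, not identically zero, and invariant under $x\mapsto-x-2\pi$. We have
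\begin{equation}\label{e:G1}
\mathrm K(d)\,G_1=\int\chi(x+2\pi)\overline{\chi(x)}\,|x(x+2\pi)|^{-d}F(x)\rmd x .
\end{equation}

(a) Let $I_+(z)$ and $I_-(z)$ be the integrals of $|x(x+2\pi)|^{-z}F(x)$ over $(0,\infty)$ and $(-\pi,0)$. They are analytic in the strip $1/2-\alpha<\operatorname{Re}z<M+1$ and bounded on the imaginary axis. The right side of \eqref{e:G1} equals $2I_+(d)+2\rme^{-\rmi\pi d}I_-(d)$. If it had infinitely many zeros in the range \eqref{e:rangeb}, it would vanish on the whole strip. We would then have $|I_-(\rmi y)|\le C\rme^{-\pi y}$ for $y>0$.

But the substitution $s=\log|x(x+2\pi)|$ shows that $y\mapsto I_-(\rmi y)$ is the Fourier transform of a non-zero integrable function supported on a half-line. Such a transform satisfies $\int(1+y^2)^{-1}\log|I_-(\rmi y)|\rmd y>-\infty$. This is a contradiction.

(b) Suppose that \eqref{e:G1} vanishes for every $\chi$ allowed in Assumption~\ref{A3}. Let $\varpi(x)=\log_2|x|$ modulo $1$. By approximation, \eqref{e:G1} also vanishes for $\chi=\vartheta\circ\varpi$, where $\vartheta$ is any Borel function from $\R/\Z$ to $\{-1,1\}$.

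Let $\mathfrak m$ be the image of the finite complex measure $|x(x+2\pi)|^{-d}F(x)\rmd x$ under the map $\Phi(x)=(\varpi(x),\varpi(x+2\pi))$. It is symmetric, by the invariance of $F$. For disjoint Borel sets $E,E'$, let $\vartheta$ take the signs $\epsilon$ on $E$, $\epsilon'$ on $E'$ and $1$ elsewhere. Multiply \eqref{e:G1} by $\epsilon\epsilon'$ and average over the signs. This gives $\mathfrak m(E\times E')=0$. So $\mathfrak m$ is carried by the diagonal, whose preimage under $\Phi$ is countable. Hence $\mathfrak m=0$.

If $\Phi(x)=\Phi(x')$, then $x'=sx$ and $x'+2\pi=s'(x+2\pi)$ with $s,s'\in\pm2^{\Z}$. For $x\ne x'$ this forces $s\ne s'$ and $x=2\pi(s'-1)/(s-s')$. So $\Phi$ is injective outside a countable set, and $\mathfrak m=0$ implies that $F=0$ almost everywhere. This is again a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AW} T. W. Anderson and A. M. Walker. On the asymptotic distribution of the autocorrelations of a sample from a linear stochastic process. \emph{Ann. Math. Statist.} 35 (1964).

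\bibitem{BB} J.-M. Bardet and H. Bibi. Adaptive semiparametric wavelet estimator and goodness-of-fit test for long memory linear processes. \emph{Electron. J. Stat.} 6 (2012). arXiv:1012.0690.

\bibitem{BGK} R. J. Bhansali, L. Giraitis and P. S. Kokoszka. Convergence of quadratic forms with nonvanishing diagonal. \emph{Statist. Probab. Lett.} 77 (2007).

\bibitem{DR} R. Davis and S. Resnick. Limit theory for the sample covariance and correlation functions of moving averages. \emph{Ann. Statist.} 14 (1986).

\bibitem{dJ} P. de Jong. A central limit theorem for generalized quadratic forms. \emph{Probab. Theory Related Fields} 75 (1987).

\bibitem{Ga} I. Gannaz. Asymptotic normality of wavelet covariances and multivariate wavelet Whittle estimators. \emph{Stochastic Process. Appl.} 155 (2023). arXiv:2012.09436.

\bibitem{GK} L. Giraitis and H. L. Koul. On asymptotic distributions of weighted sums of periodograms. \emph{Bernoulli} 19 (2013), 2389--2413.

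\bibitem{Ja} A. Jakubowski. Principle of conditioning in limit theorems for sums of random variables. \emph{Ann. Probab.} 14 (1986).

\bibitem{Ko} P. Koosis. \emph{Introduction to $H_p$ Spaces}. Second edition, Cambridge University Press, 1998.

\bibitem{MRT07} E. Moulines, F. Roueff and M. S. Taqqu. On the spectral density of the wavelet coefficients of long memory time series with application to the log-regression estimation of the memory parameter. \emph{J. Time Ser. Anal.} 28 (2007). arXiv:math/0512635.

\bibitem{MRT08} E. Moulines, F. Roueff and M. S. Taqqu. A wavelet Whittle estimator of the memory parameter of a nonstationary Gaussian time series. \emph{Ann. Statist.} 36 (2008), 1925--1956.

\bibitem{Pe} D. B. Percival. On estimation of the wavelet variance. \emph{Biometrika} 82 (1995).

\bibitem{RT} F. Roueff and M. S. Taqqu. Asymptotic normality of wavelet estimators of the memory parameter for linear processes. \emph{J. Time Ser. Anal.} 30 (2009), 534--558. arXiv:0805.0778.

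\bibitem{RTa} F. Roueff and M. S. Taqqu. Central limit theorems for arrays of decimated linear processes. \emph{Stochastic Process. Appl.} 119 (2009). arXiv:0805.0779.

\end{thebibliography}
\end{document}
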